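\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Pj}{{\mathcal P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof:} }

\begin{document}

\title{A SHORT PROOF OF THE COORDINATE LOW $M^{\ast}$-ESTIMATE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an ellipsoid in $\R^n$ and let $\theta\in(0,1)$. We give a
half-page proof that there is a set $\sigma$ of at least $(1-\theta)n$
coordinates for which
$$\Pj_\sigma(E)\supseteq\frac{\sqrt\theta}{M_E}\;D_\sigma .$$
This is the coordinate low $M^\ast$-estimate of Giannopoulos and Milman,
without their logarithmic factor and with the best constant. The proof is an
induction on $n$ which uses only the Pythagorean theorem and the
Cauchy--Schwarz inequality in the plane. Their estimates for a symmetric
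convex body, in terms of its cotype-2 constant or its volume ratio, follow
in a stronger form.
\end{abstract}

\maketitle

\section{Introduction}

{\it Notation}. We fix an orthonormal basis $e_1,\ldots,e_n$ of the Euclidean
space $(\R^n,|\cdot|)$, whose unit ball is $D_n$. For
$\sigma\subseteq\{1,\ldots,n\}$, let $\R^\sigma$ be the span of
$\{e_j\}_{j\in\sigma}$, let $\Pj_\sigma$ be the orthogonal projection onto
it, and put $D_\sigma=D_n\cap\R^\sigma$. Cardinality and volume are also
written $|\cdot|$. Ellipsoids are centered at the origin.

A symmetric convex body $K$ is the unit ball of a norm $\|\cdot\|_K$, and
$$M_K=\left(\int_{S^{n-1}}\|x\|_K^2\,dx\right)^{1/2},$$
where $dx$ is the uniform probability measure. If $K$ is a body in a subspace,
the average is taken over the sphere of that subspace.

\bigskip

{\it Results}. The background is Milman's inequality [M], here in its dual
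form and with the dependence on $\theta$ found by Pajor and
Tomczak-Jaegermann [PT]:

\head{Theorem A} ({\it Low $M^\ast$-estimate}). {\it Given a symmetric convex
body $K$ in $\R^n$ and $\theta\in(0,1)$, some orthogonal projection of $K$ of
rank $[(1-\theta)n]$ contains a Euclidean ball of that dimension and of radius
$c\sqrt\theta/M_K$, where $c>0$ is an absolute constant.}

\medskip

Giannopoulos and Milman [GM] asked what survives when only the projections
$\Pj_\sigma$ are allowed. Their central theorem gives, for an ellipsoid $E$,
the radius $c\sqrt\theta/(\log^{1/2}(2/\theta)M_E)$. In Section 2 we prove it
in the following form:

\head{Theorem B} ({\it Ellipsoids}). {\it Let $E$ be an ellipsoid in $\R^n$
and $\theta\in(0,1)$. There is $\sigma\subseteq\{1,\ldots,n\}$ with
$|\sigma|\geq(1-\theta)n$ and}
$$\Pj_\sigma(E)\supseteq\frac{\sqrt\theta}{M_E}\;D_\sigma .\leqno(1.1)$$

The proof in [GM] rests on a lemma from [Gi], obtained by iterating the
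Sauer--Shelah lemma and applying factorization theorems. Two decompositions
into scales are then added. In matrix language Theorem B is a restricted
invertibility statement, and whether it holds up to an absolute constant was
asked by Naor and Youssef [NY, Section 1.1].

The simplest earlier route known to us is the barrier method of [BSS] and
[SS], in the version for principal submatrices due to Ravichandran
[R, Section 3]. Inequality (1.1) is not stated in [R], but it follows from
what is proved there (see Remark 2.5). Our claim of novelty therefore concerns
the proof, and not the inequality. The barrier argument follows the resolvent
of a submatrix at a moving point below its spectrum. Each step needs a formula
for the effect of deleting a row and a column, an average over all indices to
find one that can be deleted, and a concavity estimate to move the point.

The argument below has none of these steps, and it involves no eigenvalues,
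determinants or inverse matrices. The coordinates are examined once each, in
any prescribed order. A coordinate is dropped if a certain sum of squares is
at least $1$, and is kept otherwise. The two operations involved are borrowed
from the sampling of determinantal point processes [LGD], [Po], as we explain
in Remark 2.5.

\medskip

Sections 3 and 4 treat general bodies. Let $C_K$ be the cotype-2 constant of
$\|\cdot\|_K$, that is, the least $C$ such that
$\sum\|x_i\|_K^2\leq C^2\,\Ex\|\sum\varepsilon_ix_i\|_K^2$ for all finite
families $(x_i)$, the $\varepsilon_i$ being independent random signs. Let
$vr(K)=(|K|/|E|)^{1/n}$, where $E$ is the ellipsoid of maximal volume in $K$.

\head{Theorem C} ({\it Cotype}). {\it Let $K$ be a symmetric convex body in
$\R^n$ and $\theta\in(0,1)$. There is $\sigma$ with $|\sigma|\geq(1-\theta)n$
and}
$$\Pj_\sigma(K)\supseteq\frac{\sqrt\theta}{C_KM_K}\;D_\sigma .$$

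The radius in [GM] is $c\theta/(\log^2(2/\theta)\,C_K\log(2C_K)M_K)$, and the
correct power of $\theta$ is left open in [GM, Remark 3.5]. By Remark 2.4
below, $\sqrt\theta$ is optimal.

\head{Theorem D} ({\it Volume ratio}). {\it Let $K$ be a symmetric convex body
in $\R^n$ and $\theta\in(0,1)$. There is $\sigma$ with
$|\sigma|\geq(1-\theta)n$ and}
$$\Pj_\sigma(K)\supseteq\frac{1}{[4\,vr(K)]^{4/\theta}M_K}\;D_\sigma .$$

Here the exponent in [GM] is of order $\log(2/\theta)/\theta$. No result of
[GM] is used in our proofs. The only outside theorem we need is Pietsch's
domination theorem, and it is needed only for Theorem C.

\section{The case of an ellipsoid}

Everything follows from one lemma.

\head{Lemma 2.1.} {\it Let $u_1,\ldots,u_n$ be vectors in a Euclidean space.
There is $\sigma\subseteq\{1,\ldots,n\}$ with
$n-|\sigma|\leq\sum_{j\leq n}|u_j|^2$ such that any reals $(x_j)_{j\in\sigma}$
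can be completed to $(x_j)_{j\leq n}$ satisfying}
$$\Big|\sum_{j\leq n}x_ju_j\Big|^2\leq\sum_{j\in\sigma}x_j^2 .$$

\pf We use induction on $n$, the case $n=0$ being empty. A zero vector can be
put into $\sigma$ at no cost, so assume that $u_n\neq0$. Let $e=u_n/|u_n|$ and
write $u_j=a_je+v_j$ with $v_j\perp e$. Then $a_n\neq0$ and $v_n=0$. With
$p=\sum_{j\leq n}a_j^2$ we have
$\sum_{j\leq n}|u_j|^2=p+\sum_{j<n}|v_j|^2$ and
$$\Big|\sum_{j\leq n}x_ju_j\Big|^2=\Big(\sum_{j\leq n}a_jx_j\Big)^2
+\Big|\sum_{j<n}x_jv_j\Big|^2 .\leqno(2.1)$$

\noindent{\it Case 1: $p\geq1$. We drop $n$.} Let $\sigma$ be the set given by
the inductive hypothesis for $v_1,\ldots,v_{n-1}$. Then
$$n-|\sigma|\leq1+\sum_{j<n}|v_j|^2\leq\sum_{j\leq n}|u_j|^2 .$$
Given $(x_j)_{j\in\sigma}$, complete it to $(x_j)_{j<n}$ by the hypothesis,
and then choose $x_n$ so that the first term on the right of (2.1) vanishes.

\medskip

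\noindent{\it Case 2: $p<1$. We keep $n$.} For $j<n$ put
$b_j=a_j/\sqrt{1-a_n^2}$. Then
$$\sum_{j<n}b_j^2=\frac{p-a_n^2}{1-a_n^2}\leq p,\qquad
\Big(\sum_{j\leq n}a_jx_j\Big)^2\leq x_n^2+\Big(\sum_{j<n}b_jx_j\Big)^2,$$
the second inequality being Cauchy--Schwarz with the unit vector
$(a_n,\sqrt{1-a_n^2})$. So, by (2.1), the vectors $w_j=b_je+v_j$ satisfy
$$\sum_{j<n}|w_j|^2\leq\sum_{j\leq n}|u_j|^2,\qquad
\Big|\sum_{j\leq n}x_ju_j\Big|^2\leq x_n^2+\Big|\sum_{j<n}x_jw_j\Big|^2$$
for all $x$. Apply the inductive hypothesis to $w_1,\ldots,w_{n-1}$ and adjoin
$n$ to the resulting set. \qed

\medskip

\noindent{\it Proof of Theorem B:} Write $\|x\|_E=|\sum x_ju_j|$, so that
$M_E^2=\frac1n\sum|u_j|^2$. By scaling $E$ we may assume that
$M_E=\sqrt\theta$. Lemma 2.1 gives $\sigma$ with $n-|\sigma|\leq\theta n$ such
that every $y\in D_\sigma$ equals $\Pj_\sigma x$ for some $x$ with
$\|x\|_E\leq|y|\leq1$. This is (1.1). \qed

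\bigskip

The proof of the main theorem is now complete. For Theorem D we also need
ellipsoids of lower dimension, and for these a dual statement is convenient.

\head{Corollary 2.2.} {\it Let $B$ be a positive definite $n\times n$ matrix
and $t>0$. There is $\sigma$ with $n-|\sigma|\leq t\tr B^{-1}$ such that
$\langle By,y\rangle\geq t|y|^2$ for all $y\in\R^\sigma$.}

\pf Apply Lemma 2.1 to $u_j=\sqrt t\,B^{-1/2}e_j$. If $x$ is the completion of
$y\in\R^\sigma$, then
$$|y|^2=\langle x,y\rangle\leq|B^{-1/2}x|\,|B^{1/2}y|
\leq t^{-1/2}|y|\,|B^{1/2}y|.\qed$$

The next result sharpens [GM, Theorem 2.3]. As there, the idea is to thicken
the ellipsoid slightly.

\head{Theorem 2.3.} {\it Let $0<\varepsilon<\theta<1$, and let $E$ be a
non-degenerate ellipsoid in a subspace $F$ of $\R^n$ with
$\dim F\geq(1-\varepsilon)n$. There is $\sigma$ with $|\sigma|\geq(1-\theta)n$
and}
$$\Pj_\sigma(E)\supseteq\frac{\sqrt\theta-\sqrt\varepsilon}{M_E}\;D_\sigma .$$

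\pf Assume that $M_E=1$, and write $E=B^{1/2}D_n$ with $B$ positive
semidefinite. The reciprocals of the nonzero eigenvalues of $B$ add up to
$\dim F\leq n$, and at most $\varepsilon n$ eigenvalues vanish. Put
$d=\sqrt\theta-\sqrt\varepsilon$, $s=d\sqrt\varepsilon$ and $t=d\sqrt\theta$.
Then
$$t\tr(B+sI)^{-1}\leq t\Big(n+\frac{\varepsilon n}{s}\Big)=\theta n .$$
Corollary 2.2, applied to $B+sI$, gives $\sigma$ with
$|\sigma|\geq(1-\theta)n$ and $\langle By,y\rangle\geq(t-s)|y|^2=d^2|y|^2$ on
$\R^\sigma$. Since $\langle By,y\rangle^{1/2}$ is the support function of
$\Pj_\sigma(E)$ on $\R^\sigma$, we get $\Pj_\sigma(E)\supseteq dD_\sigma$. \qed

\head{Remark 2.4.} For no $\theta$ can the factor $\sqrt\theta$ in (1.1) be
replaced by a larger one independent of $n$. Let $k=[\theta n]+1$, and let $E$
have semiaxes $1$ along $e_1,\ldots,e_k$ and $L$ along the other basis vectors.
Every $\sigma$ with $|\sigma|\geq(1-\theta)n$ meets $\{1,\ldots,k\}$, so
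$\Pj_\sigma(E)$ contains no ball of radius greater than $1$. On the other hand,
$M_E^2\to k/n\leq\theta+1/n$ as $L\to\infty$.

\head{Remark 2.5.} We describe the sources of the argument. Let $A$ be the
Gram matrix of $u_1,\ldots,u_n$, let $A'$ be that of $u_1,\ldots,u_{n-1}$, and
put $\alpha=|u_n|^2$ and $z=(\langle u_j,u_n\rangle)_{j<n}$. The Gram matrices
of the $v_j$ and of the $w_j$ are
$$A'-\frac{zz^T}{\alpha}\qquad\text{and}\qquad A'+\frac{zz^T}{1-\alpha}.$$
When $\|A\|\leq1$, the matrix $A$ is the kernel of a determinantal point
process with $\tr A$ points on average. The two matrices above are then its
kernels conditioned on $n$ being, or not being, one of the points. They drive
the sequential sampling algorithms of [LGD] and [Po]. Our proof selects a branch
as in the method of conditional expectations, with the dropped coordinates as
the points. The observation is that this still works when $\|A\|>1$, where
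there is no such process, and that it then yields an operator inequality.

Controlling a spectrum by a trace which is not allowed to increase is the idea
of [BSS] and [SS], and the multivariate barrier argument of [MSS] also treats
one variable at a time. To obtain (1.1) from [R], fix $\varphi>0$ and let $b$
be the point below the spectrum of $B$ where $\tr(B-bI)^{-1}=\varphi$. It is
shown in [R, Section 3], with the signs reversed, that deleting a suitable row
and the same column raises $b$ by at least $1/\varphi$. For $E=B^{1/2}D_n$ take
$\varphi=\tr B^{-1}=nM_E^2$, so that $b$ starts at $0$. After $[\theta n]$
deletions the least eigenvalue is at least $b+1/\varphi\geq\theta/M_E^2$.

\head{Remark 2.6.} Corollary 2.2 also contains the restricted invertibility
theorem of Bourgain and Tzafriri [BT], with the constants of [SS]. Let $B$ be
the Gram matrix of $n$ unit vectors, $\lambda=\|B\|$ and
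$\varepsilon\in(0,1)$. Put $s=\lambda\varepsilon/(1-\varepsilon)$ and
$t=s+\varepsilon^2$. Since
$\frac1{x+s}\leq\frac1s(1-\frac{x}{\lambda+s})$ on $[0,\lambda]$, we have
$\tr(B+sI)^{-1}\leq\frac ns(1-\frac1{\lambda+s})$. The corollary for $B+sI$
gives $\langle By,y\rangle\geq\varepsilon^2|y|^2$ on some $\R^\sigma$ with
$$|\sigma|\geq n\Big(\frac1{\lambda+s}-\frac{\varepsilon^2}{s}\Big)
=\frac{(1-\varepsilon)^2n}{\lambda}.$$

\section{General bodies: the cotype-2 constant}

In [GM] the passage from ellipsoids to $K$ goes through the ellipsoid of
maximal volume, whose parameter $M_E$ may be much larger than $M_K$. We use
instead the ellipsoid supplied by Pietsch's domination theorem [Pi], in the
following special case. {\it If a norm on $\R^n$ and a number $\kappa>0$
satisfy
$$\sum_i\|x_i\|^2\leq\kappa\max_{|y|=1}\sum_i\langle x_i,y\rangle^2
\leqno(3.1)$$
for all finite families $(x_i)$, then there is a probability measure $\mu$ on
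$S^{n-1}$ with $\|x\|^2\leq\kappa\int\langle x,y\rangle^2d\mu(y)$ for all $x$.}

Let $G$ be a standard Gaussian vector in $\R^n$. If a centered Gaussian vector
$Z$ has covariance at most $I$, then $G$ is distributed as $Z$ plus an
independent centered Gaussian vector. Hence, by Jensen's inequality,
$$\Ex\|Z\|_K^2\leq\Ex\|G\|_K^2=nM_K^2 .\leqno(3.2)$$
The next lemma is the geometric form of a standard bound for 2-summing norms
(see [TJ]).

\head{Lemma 3.1.} {\it Every symmetric convex body $K$ in $\R^n$ contains an
ellipsoid $E$ with $M_E\leq C_KM_K$.}

\pf Suppose that $\sum\langle x_i,y\rangle^2\leq|y|^2$ for all $y$, and let
$g_i$ be independent standard Gaussian variables. Then $\sum g_ix_i$ has
covariance at most $I$. Apply the cotype inequality to the vectors $g_ix_i$,
take expectations, and use the symmetry of the $g_i$ and (3.2):
$$\sum\|x_i\|_K^2\leq C_K^2\,\Ex\Big\|\sum g_ix_i\Big\|_K^2\leq nC_K^2M_K^2 .$$
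So (3.1) holds with $\kappa=nC_K^2M_K^2$. The quadratic form
$\|x\|_E^2=\kappa\int\langle x,y\rangle^2d\mu(y)$ dominates $\|x\|_K^2$ and has
trace $\kappa$. Thus $E\subseteq K$ and $M_E^2=\kappa/n$. \qed

\medskip

\noindent{\it Proof of Theorem C:} Apply Theorem B to the ellipsoid of
Lemma 3.1. \qed

\section{General bodies: the volume ratio}

Let $E$ be the ellipsoid of maximal volume in $K$, with semiaxes
$\lambda_1\leq\ldots\leq\lambda_n$. As in [GM, Lemma 4.2], we bound them from
below by comparing volumes in the span of the shortest axes.

\head{Lemma 4.1.} {\it For $m=1,\ldots,n$ we have}
$$\lambda_m\geq\frac{\sqrt{m/n}}{[2\,vr(K)]^{n/m}M_K}.$$

\pf Let $W$ be spanned by the $m$ shortest axes of $E$. Then
$$E\subseteq(E\cap W)+(E\cap W^\perp),\qquad
(K\cap W)+(E\cap W^\perp)\subseteq2K .$$
Taking volumes, we obtain
$$|K\cap W|\leq[2\,vr(K)]^n|E\cap W|
\leq[2\,vr(K)]^n\lambda_m^m\,|D_n\cap W| .$$
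Polar coordinates and Jensen's inequality give
$|K\cap W|\geq M_{K\cap W}^{-m}|D_n\cap W|$. Finally,
$mM_{K\cap W}^2\leq nM_K^2$ by (3.2), applied to the projection of $G$ onto
$W$. The three estimates together prove the lemma. \qed

\medskip

\noindent{\it Proof of Theorem D:} Put $\varepsilon=\theta/4$ and
$m=[\varepsilon n]+1$, and let $F$ be spanned by the axes of $E$ numbered
$m,\ldots,n$. Then $\dim F\geq(1-\varepsilon)n$ and
$K\supseteq\lambda_m(D_n\cap F)$. Theorem 2.3, applied to this ball, gives
$\sigma$ with $|\sigma|\geq(1-\theta)n$ and
$\Pj_\sigma(K)\supseteq\frac12\sqrt\theta\,\lambda_mD_\sigma$. Since
$m/n\geq\theta/4$ and $\theta/4\geq2^{-4/\theta}$, Lemma 4.1 yields
$$\frac{\sqrt\theta}{2}\,\lambda_m\geq
\frac{\theta}{4\,[2\,vr(K)]^{4/\theta}M_K}\geq
\frac1{[4\,vr(K)]^{4/\theta}M_K}.\qed$$

\end{document}
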